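# Random-Matrix Ensembles with Weak Level Confinement: Limiting Statistics for Arbitrary β

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ensembles of $N$ levels with logarithmic repulsion and a slowly growing confinement potential $V$ are studied for an arbitrary Dyson index $\beta>0$. For a class of potentials containing all powers $|x|^\alpha$, we prove that the spectrum has a limit as $N\to\infty$, without rescaling, if and only if $\int V(x)(1+x^2)^{-1}dx$ converges. The transition of the $\alpha$-Ensemble therefore lies at $\alpha=1$ for every $\beta$. Below the transition all correlation functions converge. The limit is the unique rigid Gibbs state of the infinite gas, and no unfolding turns it into the Wigner–Dyson process. The same limit describes the levels near any cusp minimum $|x|^\alpha$, $\alpha<1$, of an otherwise arbitrary continuous confining potential.

PACS number(s): 02.10.Yn, 05.40.-a

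## I. Introduction

Local level statistics of invariant random matrices are usually insensitive to the confinement potential. This insensitivity is lost when the potential grows too slowly. One would like to know where exactly this happens and what replaces the Wigner–Dyson statistics.

Consider $N$ real levels with joint probability density

$$P(\{x\})=Z^{-1}\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-\beta V(x_i)},\qquad \beta>0. \tag{1}$$

The values $\beta=1,2,4$ correspond to orthogonal, unitary and symplectic ensembles, and $V=\frac12|x|^\alpha$ is the $\alpha$-Ensemble. The simulations of Canali, Wallin and Kravtsov [1] indicated a transition at $\alpha=1$. Two lines of work bear on this question.

The first uses orthogonal polynomials and is tied to $\beta=2$. Freilikher, Kanzieper and Yurkevich [2] obtained the sine kernel for $\alpha>1$ and for a solvable model of $\alpha=1$. Using the asymptotics of [3], Claeys, Krasovsky and Minakov [4] proved that the kernel at the origin tends to the sine kernel for $\alpha\ge1$ and to an $\alpha$-dependent kernel for $\alpha<1$. For general weights, the kernel converges without rescaling when the moment problem is indeterminate [5,6]. In the determinate case the sine kernel appears under a local condition [7].

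The second line treats arbitrary $\beta$. Universality of the bulk process $\mathrm{Sine}_\beta$ [8] is known for smooth potentials [9,10]. This process satisfies the Gibbs equations [11] and is their only stationary solution of finite energy [12]. For $|x|^\alpha$, a local law and Gaussian fluctuations are proved in [13] when $\alpha\ge2$. These results do not reach $\alpha<1$, where the potential is singular and nonconvex and the limit is not translation invariant. To our knowledge, even the existence of that limit has been open for $\beta\ne2$.

In this paper we settle the problem for all $\beta$. Write $\langle x\rangle=\sqrt{1+x^2}$ and $\lambda(z)=\ln(e+|z|)$. Call $V$ *regular* if it is even and continuous, $V(0)=0$, $V\in C^5(0,\infty)$, and for some $0<\varepsilon<1$

$$q:=(x\partial_x)^2V>0,\qquad |(x\partial_x)^kq|\le Cq\quad(k\le3),\qquad q(x)\ge cx^\varepsilon\quad(x\ge1). \tag{2}$$

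The decisive quantity is the Krein integral

$$\mathcal K=\int V(x)\langle x\rangle^{-2}dx. \tag{3}$$

When $\mathcal K<\infty$, define the mean-field density and its integral by

$$\rho(x)=\frac1{\pi^2x}\int_0^\infty\ln\left|\frac{x+t}{x-t}\right|q(t)\frac{dt}t,\qquad H(x)=\int_0^x\rho. \tag{4}$$

Let $h$ be the right-continuous counting function of a configuration, with $h(0)=0$, and put $D=h-H$. Infinite sums, products and integrals are cut off symmetrically. Let $\mathcal F_r$ be generated by the levels $\xi$ outside $[-r,r]$ and the number of levels inside.

A point process is a *Gibbs state* if, for each $r$ and given $\mathcal F_r$, the inner levels have a density proportional to

$$\prod_{i<j}|x_i-x_j|^\beta\prod_iw(x_i),\qquad w(x)=e^{-\beta V(x)}\prod_{|\xi|>r}|1-x/\xi|^\beta. \tag{5}$$

We call it *rigid* if

$$\Gamma=1+\sup_x|D(x)|/\lambda(x)^2 \tag{6}$$

has finite moments of all orders.

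We also allow $N$-dependent continuous potentials $V_N$ in Eq. (1). We write $V_N\to V$ if Eq. (1) is normalizable, $V_N$ tends to $V$ locally uniformly, and

$$\limsup_N\,\sup_x|x|^ke^{-V_N(x)}<\infty\ \text{ for each }k,\qquad \int_{-T_N}^{T_N}\frac{|V_N-V|}{\langle x\rangle^2}dx\to0 \tag{7}$$

for some $T_N$ with $T_N/N\to\infty$. The constant sequence $V_N=V$ qualifies.

**Theorem.** *Let $\beta>0$ and let $V$ be regular.*

*(i) If $\mathcal K=\infty$, the number of levels of the ensemble (1) in any fixed interval tends to infinity in probability.*

*(ii) If $\mathcal K<\infty$, there is exactly one rigid Gibbs state $\mathbf P_{V,\beta}$. Whenever $V_N\to V$, the unscaled levels converge to $\mathbf P_{V,\beta}$ in total variation on every bounded interval, and all correlation functions converge locally uniformly.*

*(iii) No increasing homeomorphism of the line maps $\mathbf P_{V,\beta}$ to $\mathrm{Sine}_\beta$.*

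For the $\alpha$-Ensemble, $\mathcal K<\infty$ means $\alpha<1$, and then

$$H(x)=\frac{\tan(\pi\alpha/2)}{2\pi}\,\mathrm{sgn}(x)|x|^\alpha. \tag{8}$$

The theorem also resolves the border more finely. The choice $q=x/\ln^\gamma(e+x)$ gives $V\sim|x|/\ln^\gamma|x|$, with the transition at $\gamma=1$.

**Corollary.** *Let $0<\alpha<1$. Let $Q$ be continuous and positive away from the origin, with $Q(y)\sim\frac12|y|^\alpha$ as $y\to0$ and $Q(y)/\ln|y|\to\infty$ as $|y|\to\infty$. The levels in the potential $NQ$, multiplied by $N^{1/\alpha}$, converge as in (ii) to a process that depends only on $\alpha$ and $\beta$.*

Indeed, take $V_N(x)=NQ(N^{-1/\alpha}x)$ and $T_N=N^{1/\alpha}$. Then $V_N\asymp|x|^\alpha$ for $|x|\le T_N$, and $V_N\ge cN(1+\ln|x/T_N|)$ elsewhere. These bounds and dominated convergence give Eq. (7).

For $\beta=2$ and fixed $V$, the dichotomy follows from the classical moment problem [5,6]. Our proof uses no orthogonal polynomials. Section II gives bounds uniform in $N$ and proves (i). Its interpolation argument is modelled on the theory of weighted polynomial approximation [14]. Section III constructs limit points and proves (iii). Section IV proves uniqueness by combining positive association [15], the loop equation [16] and the hole-filling argument of elliptic regularity theory [17]. Conclusions are drawn in Section V, and auxiliary estimates are proved in Appendices A and B.

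## II. General properties of the ensemble at finite $N$

### A. Lower bounds on the characteristic polynomial

Let $p(z)$ be a multiple of $\prod_j(z-x_j)$, with a normalization to be chosen. Exchanging $x_j$ with an extra integration variable $x$ in Eq. (1) gives

$$E\sum_j\int f(x_j,x)\left|\frac{p(x)e^{-V_N(x)}}{(x-x_j)p'(x_j)e^{-V_N(x_j)}}\right|^\beta dx=E\sum_j\int f(x,x_j)\,dx. \tag{9}$$

Here $f\ge0$ may also depend on the other $N-1$ levels. Put

$$S=\sum_j\langle x_j\rangle^{-2},\qquad Y_0=\sum_j\frac{\langle x_j\rangle^{-2-\beta}}{|p'(x_j)e^{-V_N(x_j)}|^{\beta}},\qquad Y=e+S+Y_0. \tag{10}$$

For $0\le k<N$, Lagrange interpolation gives $z^k/p(z)=\sum_jx_j^k/[p'(x_j)(z-x_j)]$. Hence

$$\frac{|z|^k}{|p(z)|}\le\frac{Y_0^{1/\beta}S\,\mathcal M_k}{\min_j|z-x_j|},\qquad \mathcal M_k=\sup_t|t|^k\langle t\rangle^{3+2/\beta}e^{-V_N(t)}. \tag{11}$$

By Eq. (7), each $\mathcal M_k$ tends to the corresponding supremum for $V$. For large $N$, the case $k=0$ yields

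$$\ln|p(z)|\ge-C\ln Y,\qquad \mathrm{Im}\,z\ge1. \tag{12}$$

Since $V$ is convex in $\ln|t|$, the function $|t|^{rV'(r)}e^{-V(t)}$ is largest at $|t|=r$. Take $r=|x+i|$ and $k=\max(0,\lfloor rV'(r)-3-2/\beta\rfloor)$. The limit of $\mathcal M_kr^{-k}$ is then at most $Cr^Ce^{-V(r)}$. Thus, for a deterministic sequence $L_N\to\infty$,

$$\ln|p(x+i)|\ge V(x)-C\lambda(x)-C\ln Y,\qquad |x|\le L_N. \tag{13}$$

### B. Divergent Krein integral

Let $V_N=V$ and $\mathcal K=\infty$. Suppose that, along a subsequence, a bounded interval $J$ contains at most $k$ levels with probability bounded below. Normalize $\int_J|p|^\beta=1$.

In Eq. (9) take $f(y,x)=\langle y\rangle^{-2}1_J(x)$, multiplied by the indicator that at most $k$ other levels lie in $J$. The right side is at most $\pi(k+1)$. Hence for each such $N$ there is a configuration with $Y_0\le C$ and at most $k$ levels in $J$.

Choose an empty subinterval of length $|J|/(k+1)$, and let $J'$ be its middle third. On $J'$, Eq. (11) gives $\ln|p|\ge-\ln S-C$, while $(\ln|p|)''\le-cS$. Therefore $\ln|p|\ge cS-\ln S-C$ on the middle third of $J'$. The normalization forces $S\le C$.

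The normalization also provides $x_0\in J'$ with $|p(x_0)|\le C$. Since $|x_0-x_j|\ge c\langle x_j\rangle$,

$$\ln|p(x_0+2i)|\le\ln|p(x_0)|+CS\le C.$$

On the other hand, the Poisson formula and Eqs. (12) and (13) bound this quantity below by $c\int_{-L_N}^{L_N}V\langle x\rangle^{-2}dx-C$, which diverges. This contradiction proves (i).

### C. Convergent Krein integral

From now on $\mathcal K<\infty$. Let $U$ be the Poisson integral of $V$, and let $m(z)=\int\rho(t)(z-t)^{-1}dt$. Their properties are collected in Appendix A. Normalize $p$ by

$$\int|p\,e^{-V_N}|^\beta\langle x\rangle^{-2-\beta}dx=1.$$

Since $|x-y|\le\langle x\rangle\langle y\rangle$, Eq. (9) with $f=\langle x\rangle^{-2}\langle y\rangle^{-2}$ gives $EY_0\le\pi ES$.

We first truncate the potential. Write $T=T_N$. By Jensen's inequality and Eq. (7), the average of $\ln|p|$ over $[-T,T]$ is at most a deterministic number $b_N=o(T)$. For real $t$, the average of $\ln|x-t|$ is at least $\ln(c\max(T,|t|))$. Applying this to each factor of $p$, we find

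$$\ln|p(x)|\le b_N+N\ln(C|x|/T),\qquad |x|>T.$$

Let $\tilde V_N$ equal this bound for $|x|>T$ and $V_N$ elsewhere, and let $U_N$ be its Poisson integral. Then $\tilde V_N\to V$ in $L^1(\langle x\rangle^{-2}dx)$. The normalization integral with $\tilde V_N$ in place of $V_N$ is at most $1+\pi$.

For $\mathrm{Im}\,z\ge\frac12$, the Poisson kernel at $z$ is at most $C|z+i|^2\langle x\rangle^{-2}$. Jensen's inequality for this kernel shows that, for a suitable constant $C_0$,

$$W(z):=U_N(z)+C_0\ln|z+i|-\ln|p(z)|\ge0,\qquad \mathrm{Im}\,z\ge\tfrac12. \tag{14}$$

As $W$ is harmonic, Harnack's inequality gives $|\nabla W|\le CW/\mathrm{Im}\,z$ for $\mathrm{Im}\,z\ge1$. By Eq. (12), $W(i)\le C\ln Y$. Consequently

$$S\le|p'(i)/p(i)|\le C\ln Y,\qquad EY\le C. \tag{15}$$

The second bound follows from the first, because $ES\le C\ln(e+5ES)$.

Equations (12) and (13) also give $W(t+i)\le C\lambda(t)\ln Y+e_N(t)$, where

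$$e_N(t)=|U_N-U|(t+i)+V(t)1_{|t|>L_N}$$

tends to zero in $L^1(\langle t\rangle^{-2}dt)$. Apply the Poisson formula above the line $\mathrm{Im}\,z=1$, and then Harnack's inequality. We obtain

$$\left|\frac{p'(z)}{p(z)}-m(z)\right|\le\frac{C\lambda(z)\ln Y}{\mathrm{Im}\,z}. \tag{16}$$

This holds on any compact subset of $\mathrm{Im}\,z\ge1$ once $N$ is large, with $C$ independent of the subset.

Integrate $p'/p-m$ along the path $i\to i(1+|x|)\to x+i(1+|x|)\to x+i$. Since

$$\arg(t+i)=\pi1_{t<0}+t\langle t\rangle^{-2}+O(\langle t\rangle^{-2}),$$

the imaginary part of the integral is $-\pi D(x)$, up to a constant times the values of $|p'/p|+|m|$ at the endpoints. Thus, on any fixed interval and for large $N$,

$$|D(x)|\le C\lambda(x)^2\ln Y, \tag{17}$$

with $C$ independent of the interval.

## III. Weak level confinement: the limit $N\to\infty$

### A. Limit points

By Eq. (15), the configurations and $Y$ are jointly tight. Along a subsequence, Skorokhod's theorem lets us assume that they converge almost surely, the configurations vaguely. The limit obeys Eq. (17) on the whole line with $EY\le C$, so $\Gamma$ has all moments.

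The functions $-p'/p$ map the upper half-plane to itself and are bounded at $i$. By the Herglotz representation, any locally uniform limit of $p'/p$ differs by an affine function from the sum $\sum(z-\xi)^{-1}$ over the limiting configuration. By Eqs. (16) and (17), both equal $m(iy)+o(1)$ at $z=iy$ as $y\to\infty$. The affine function therefore vanishes.

For all but countably many $r$, the points $\pm r$ are almost surely unoccupied in the limit. For such $r$, the number of inner levels stabilizes. By Vitali's theorem, $\sum_{|\xi|>r}(x-\xi)^{-1}$ converges uniformly on $[-r,r]$. Hence the conditional densities of the inner levels converge uniformly to those in Eq. (5).

Taking expectations shows that the subsequence converges in total variation on $[-r,r]$, and that its limit satisfies Eq. (5). The remaining values of $r$ follow by further conditioning. Every limit point is thus a rigid Gibbs state.

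### B. Density of states and correlators

Put $\Theta=\ln Y$. By Eq. (15), there are at most $C_r\Theta$ inner levels, and the exterior product in Eq. (5) has logarithmic derivative at most $C_r\Theta$ in modulus on $[-r+1,r-1]$.

Markov's inequality gives $\sup_I|g|^\beta\le C(1+k)^2|I|^{-1}\int_I|g|^\beta$ for a polynomial $g$ of degree $k$. Use it on intervals $I$ of length $1/\Theta$. The conditional density of one inner level, given all the others, is then at most $C_r\Theta^3$ on $[-r+2,r-2]$.

The conditional $k$-point function is therefore at most $(C_r\Theta^4)^k$ there. This bound is uniformly integrable. It follows that all correlation functions converge locally uniformly along the subsequence, and that the limiting density of states is continuous and positive.

### C. Absence of Wigner–Dyson statistics

Suppose that an increasing homeomorphism $T$ maps a limit point to $\mathrm{Sine}_\beta$. Then $T$ is an affine function of the integrated density, so it is a $C^1$ diffeomorphism.

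By [11], given the exterior of a bounded interval, the points of $\mathrm{Sine}_\beta$ inside it have a density of the form $\prod_{i<j}|y_i-y_j|^\beta\prod_i\omega(y_i)$. Compare this with Eq. (5), conditioning on all but two levels in a large interval. We obtain

$$\ln\frac{T(x)-T(y)}{x-y}=g(x)+g(y)$$

almost everywhere, for some $g$. By continuity, $T$ preserves cross-ratios. Being a homeomorphism of the whole line, it is affine. The density of states would then be a positive constant, contrary to Eq. (6) and $H(x)=o(x)$. This proves (iii).

## IV. Uniqueness of the limiting ensemble

To finish (ii), it remains to show that there is only one rigid Gibbs state. Fix such a state and a function $\phi\ge0$ of class $C^1_c$. Put

$$F=e^{-\sum\phi(x_j)},\qquad F_r=E(F\mid\mathcal F_r).$$

By reverse martingale convergence, $F_r\to F_\infty$ along the integers, almost surely and in $L^2$. We shall prove that $F_\infty$ is constant.

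This suffices. The average of two rigid Gibbs states is another one, and $F_r$ is given by the same formula (5) in all three. Constancy of $F_\infty$ in the average forces the two states to have the same value of $EF$ for every $\phi$, so they coincide.

Constants below may depend on $\phi$ and on the state.

### A. Frozen and free levels

Let $n$ be a large integer, and define

$$H(R)=n,\qquad \rho_R=\rho(R),\qquad \ell=R^{1-\varepsilon/2},\qquad \Lambda=\ln^3R,\qquad M=\lceil10\Lambda\rceil. \tag{18}$$

By Eq. (A2), $n=o(R)$ and $\rho_R\ell\ge cR^{\varepsilon/2}$.

Put $\kappa=\lfloor R^{-1}\int_{3R}^{4R}D\rfloor$ and $\hat D=D-\kappa$. Label the levels $\xi_j$ by $h(\xi_j)-\kappa=j$. Outside $[-3R,3R]$ the function $h-\kappa$ is $\mathcal F_{3R}$-measurable, and so is the set of labels inside. By rigidity, with probability tending to one,

$$|\hat D(x)|\le\Lambda\lambda(x/R)^2\quad\text{for all }x. \tag{19}$$

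In particular, $|H(\xi_j)-j|\le4\Lambda$ whenever $|\xi_j|\le3R$.

Call the levels with $|j|<n$ *free* and the others *frozen*. Let $\mu$ be the conditional law of the free levels given the frozen ones. Define $\mu_\pm$ in the same way for the blocks $|j\mp M|<n$. Consider the $\mathcal F_{3R}$-measurable event that all labels $|j|\le n+M$ lie in $[-3R,3R]$. On this event, Eq. (5) shows that each of these laws is a log-gas confined between two frozen levels, which we call its *walls*.

For any block, let $\Delta=\max|H(x_j)-j|$ over that block. On the event just described, $\Delta\le C\Gamma\ln^2R$. Hence, with probability tending to one,

$$\mu_\pm(\Delta^6)\le\Lambda^6. \tag{20}$$

We work on the event where Eqs. (19) and (20) hold.

Let $\mu^f$ denote $\mu$ multiplied by $e^{\sum f(x_i)}$ and normalized. We claim that, for every fixed $K$,

$$\sup_{|f'|\le K/R}|\mu^f(F)-F_\infty|\to0\quad\text{in probability}. \tag{21}$$

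Fix $r$ and replace $f$ by the constant $f(0)$ on $[-r,r]$. This changes $\sum f(x_i)$ by at most $2nKr/R=o(1)$ and makes it $\mathcal F_r$-measurable. Hence $\mu^f(F)=\mu^f(F_r)+o(1)$. Since $F_\infty$ does not depend on the free levels, Eq. (A4) gives

$$|\mu^f(F)-F_\infty|\le C_K\,\mu(|F_r-F_\infty|^2)^{1/2}+o(1).$$

The expectation of $\mu(|F_r-F_\infty|^2)$ is at most $E|F_r-F_\infty|^2$. Letting first $R$ and then $r$ tend to infinity proves Eq. (21).

### B. Interpolation between two samples

Take independent samples $\xi$ and $\zeta$, each labelled as above, and fix $0<\delta<\frac14$. Set $v_j=\zeta_j-\xi_j$ for $n\le|j|\le H(R+\delta R)$, and $v_j=0$ for the other frozen labels. Then $|v_j|\le C\Lambda/\rho_R$.

For $0\le s,t\le1$, put $\xi_j(s)=\xi_j+sv_j$. Let $\mu_{s,t}$ be the gas of $2n-1$ levels between $\xi_{-n}(s)$ and $\xi_n(s)$ with weight

$$e^{-\beta V(x)+tx/R}\prod_{|j|\ge n}|1-x/\xi_j(s)|^\beta. \tag{22}$$

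The constants below do not depend on $s,t$ or $\delta$.

By Eq. (19), $\xi_{j-M}\le\xi_j(s)\le\xi_{j+M}$ for every frozen label. Moving an exterior charge $y$ to the right increases its contribution $\beta/(x-y)$ to the logarithmic derivative of the weight. Appendix A therefore gives the stochastic ordering $\mu_-\preceq\mu_{s,0}\preceq\mu_+$.

Apply this ordering to the monotone functions $\max_j(H(x_j)-j)_+^6$ and $\max_j(j-H(x_j))_+^6$. We get $\mu_{s,0}(\Delta^6)\le C\Lambda^6$. Equation (A4) and the Cauchy–Schwarz inequality then give

$$\mu_{s,t}(\Delta^3)\le C\Lambda^3. \tag{23}$$

Let $\tilde F=\sum\tilde\phi(x_i)$, summed over the free levels, where $\tilde\phi'=|\phi'|$. Under $\mu_{s,t}$, define the response functions

$$G(x)=\mathrm{Cov}(\tilde F,\#\{x_i>x\}),\qquad G_F(x)=\mathrm{Cov}(F,\#\{x_i>x\}).$$

Thus $\mathrm{Cov}(\tilde F,\sum g(x_i))=\int g'G$, and likewise for $F$. Both $\tilde F+F$ and $\tilde F-F$ are increasing, so positive association gives $|G_F|\le G$. By Eq. (A3),

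$$B:=\frac1R\int G=\partial_t\mu_{s,t}(\tilde F),\qquad \int_0^1B\,dt\le C. \tag{24}$$

The weight vanishes at the walls, and its $s$-derivative is integrable for every $\beta>0$. Differentiation therefore gives

$$\partial_s\mu_{s,t}(F)=\beta\int G_F\Phi,\qquad \Phi(x)=\sum_{|j|\ge n}\frac{v_j}{(\xi_j(s)-x)^2}. \tag{25}$$

Since $\Phi$ is large near the walls, we must show that $G$ is small there.

### C. Response near a wall

We treat the right wall $b=\xi_n(s)$; the left one is handled identically. Put $u=b-x$. For $\ell\le d\le R/4$, define

$$\Sigma_d(x)=\frac1{\rho_R}\sum_{b\le\xi_j(s)\le b+d}\frac1{(\xi_j(s)-x)^2}.$$

An interval $[b,b+y]$ with $\ell\le y\le R/4$ contains at least $c\rho_Ry$ frozen levels. Hence $\Sigma_d(x)\ge c/\max(u,\ell)$ for $u\le d$.

Choose a smooth cutoff $0\le\theta\le1$ of width $d$, equal to one on $[b-d,b+d]$ and supported in $[b-2d,b+2d]$. Put $\psi=\theta/\rho$, and integrate by parts along $\psi$ in the free variables. There are no boundary terms. Moreover $\psi\tilde\phi'=0$ for large $R$. We obtain

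$$\sum_{|j|\ge n}\psi(\xi_j(s))\int\frac{G(x)\,dx}{(\xi_j(s)-x)^2}=\mathrm{Cov}\Big(\tilde F,\ \mathcal A_\psi+\frac t{\beta R}\sum_i\psi(x_i)\Big). \tag{26}$$

Here $\mathcal A_\psi$ is the expression (B1), evaluated on free and frozen levels together. The left side arises because $\mathcal A_\psi$ contains the terms $\psi(\xi_j(s))/(\xi_j(s)-x_i)$, which integration by parts in the free variables does not produce.

The expansion (B4) applies with $A=C(\Lambda+\Delta)$. Up to additive constants, $\tilde F=O(A)$ and the term containing $t$ is $O(A/(\rho_RR))$. By Eq. (23), the right side of Eq. (26) is therefore

$$\int f_\theta'G+O(\eta),\qquad \eta=\Lambda^3\ell/R.$$

Equation (B3) shows that $f_\theta'\le0$ for $u\le d$, because $\theta$ is maximal there. It also gives $f'_\theta\le Cd/u^2$ for $u>d$. Since $G\ge0$,

$$\int G\Sigma_d\le C\int_{u>d}\frac{d}{u^2}\,G+C\eta. \tag{27}$$

Let $\bar u=\max(u,\ell)$ and $I=\int G\bar u^{-1-a}$, with $0<a\le\frac12$. Multiply Eq. (27) by $d^{-1-a}$ and integrate over $\ell\le d\le R/4$. This yields

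$$\frac ca\int\frac G{\bar u}\big(\bar u^{-a}-(R/4)^{-a}\big)_+\le2CI+\frac{C\eta}{a\ell^a},$$

with $c,C$ independent of $a$. The bracket is at least $\bar u^{-a}/2$ when $\bar u\le2^{-1/a}R/4$. The left side is thus at least $(c/2a)(I-C_aR^{-a}B)$.

Fix $a$ so small that $c/(2a)\ge4C$. The term $2CI$ can then be absorbed on the left. Since $\eta(R/\ell)^a\to0$, we obtain

$$\int\frac{R^aG}{(u+\ell)^{1+a}}\le C(1+B),\qquad \int G\Sigma_\ell\le C(\ell/R)^a(1+B). \tag{28}$$

The second inequality follows from the first and Eq. (27) with $d=\ell$.

### D. Comparison of the two samples

For each sample, let $\Omega$ be the analytic function of Appendix B whose imaginary part is the Poisson integral of $\hat D$. Consider the labels $H(R_1)<j\le H(R_2)$, where $(R_1,R_2)$ is either $(R+\ell/2,R+\delta R)$ or $(R+\delta R,\infty)$.

Summed over these labels, $1_{\xi_j\le\tau}-1_{\zeta_j\le\tau}$ equals $(\hat D_\xi-\hat D_\zeta)(\tau)$ on $(R_1,R_2)$ and zero elsewhere. The only exceptions are windows of width $C\Lambda/\rho_R$ at the finite endpoints, where the error is $O(\Lambda)$. Deforming the contour gives

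$$\sum_j\int_{\xi_j}^{\zeta_j}\frac{d\tau}{(\tau-x)^2}=\mathrm{Im}\int_{\mathcal C}\frac{\Omega_\xi(z)-\Omega_\zeta(z)}{(z-x)^2}dz+O\!\left(\frac{\Lambda^2}{\rho_R(R_1-x)^2}\right). \tag{29}$$

In the first case $\mathcal C$ is the upper semicircle over $[R_1,R_2]$. In the second it is the vertical ray from $R_1$. The deformation is legitimate because $\Omega$ grows at most like a power of a logarithm, both near the axis and at infinity.

*Nearby frozen levels.* Let $\Phi_+$ be the part of $\Phi$ with $j\ge n$. The labels $j\le H(R+\ell/2)$ contribute at most $C\Lambda\Sigma_\ell$ in modulus. For the other moved labels, replace each term by its counterpart in Eq. (29). The total error is at most

$$C\sum_j\frac{v_j^2}{(\xi_j-x)^3}\le\frac{C\Lambda^2}{\rho_R(u+\ell)^2}.$$

On the semicircle, $|z-x|^{-2}\le C(u+\ell)^{-1-a}(\mathrm{Im}\,z)^{a-1}$. Hence

$$|\Phi_+(x)|\le C\Lambda\Sigma_\ell(x)+C(X+o(1))\frac{R^a}{(u+\ell)^{1+a}}, \tag{30}$$

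where

$$X=R^{-a}\int_{\mathcal C}(|\Omega_\xi|+|\Omega_\zeta|)(\mathrm{Im}\,z)^{a-1}|dz|.$$

By Eq. (B6), $EX\le C\delta^a\ln^3(1/\delta)\le C\delta^{a/2}$. From here on, include in $X$ the corresponding term for the left wall. Combining Eqs. (24), (25), (28) and (30), and using $\Lambda(\ell/R)^a\to0$, we find

$$\int_0^1|\mu_{1,t}(F)-\mu_{0,t}(F)|\,dt\le CX+o(1). \tag{31}$$

*Distant frozen levels.* The law $\mu_{1,t}$ is the conditional law $\mu$ of the sample $\zeta$, tilted by a function $f$ with

$$f'(x)=\frac tR-\beta\sum_{|j|>H(R+\delta R)}\int_{\xi_j}^{\zeta_j}\frac{d\tau}{(\tau-x)^2}.$$

Use Eq. (29) on the vertical rays, where $|z-x|^2\ge(\delta R/2)^2+(\mathrm{Im}\,z)^2$. Equation (B6) shows that $R\sup|f'|$ is tight as $R\to\infty$ with $\delta$ fixed.

Equation (21) therefore applies at both ends of the interpolation. Uniformly in $t$ and in probability,

$$\mu_{0,t}(F)\to F_\infty(\xi),\qquad \mu_{1,t}(F)\to F_\infty(\zeta).$$

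Since $0\le F\le1$, Eq. (31) gives

$$E|F_\infty(\xi)-F_\infty(\zeta)|\le C\delta^{a/2}.$$

As $\delta$ is arbitrary, $F_\infty$ is constant. The rigid Gibbs state is unique, so all the limit points of Section III coincide. This completes the proof of the Theorem.

## V. Conclusion

For regular potentials and every $\beta>0$, the Krein integral decides whether the spectrum has a limit without rescaling. In particular, the transition of the $\alpha$-Ensemble occurs at $\alpha=1$ in the orthogonal and symplectic classes as well as in the unitary one.

Below the transition there is a single limiting process. It does not depend on the parity of $N$, however large $\beta$ is. It differs from the Wigner–Dyson process under every unfolding, and it is universal among continuous potentials with the same cusp minimum.

We have not obtained a closed formula for its correlators or a rate of convergence. Nor have we identified the rescaled statistics when $\mathcal K=\infty$.

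## Appendix A. Basic properties of the mean-field density and of the ordered gas

### 1. Mean-field density

Since $V(e^t)$ is convex and vanishes as $t\to-\infty$,

$$V(x)=\int_0^\infty\ln_+(|x|/t)\,q(t)\frac{dt}t.$$

Thus $V$ increases with $|x|$, and $\mathcal K<\infty$ is equivalent to $\int_1^\infty q(t)t^{-2}dt<\infty$. Assume this condition.

Sweeping the uniform unit charge on $|z|=t$ onto the real axis gives the density $(\pi^2x)^{-1}\ln|(x+t)/(x-t)|$. Its logarithmic potential on the axis is $\ln t+\ln_+(|x|/t)$. By superposition,

$$U(z)=\int_0^\infty\ln|1-z^2/t^2|\rho(t)\,dt,\qquad m=2\partial_zU,\qquad \mathrm{p.v.}\!\int\frac{\rho(t)\,dt}{x-t}=V'(x)\quad(x\ne0). \tag{A1}$$

Substituting $t=xs$ in Eq. (4) and using Eq. (2) gives the first two of the following properties, for $|x|\ge1$:

$$|\rho^{(k)}|\le C|x|^{-k}\rho\quad(k\le3),\qquad \rho\ge c|x|^{\varepsilon-1},\qquad \rho(x)\to0\ \text{ as }|x|\to\infty. \tag{A2}$$

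For the third, split Eq. (4) at $t=2x$ to get $\rho(x)\le C\sup_{t<2x}q(t)/x+C\int_{2x}^\infty q(t)t^{-2}dt$. The bound $q(t)\le C\int_t^{2t}q(s)\,ds/s$ shows that $q$ is bounded near zero and is $o(t)$ at infinity.

Both $\rho$ and $V'$ are locally integrable and bounded at infinity. Hence $m$ is bounded on $\mathrm{Im}\,z\ge1$, and

$$U(x+i)-V(x)=\tfrac12\int\ln\big(1+(x-t)^{-2}\big)\rho(t)\,dt=O(1).$$

### 2. Monotonicity

We use two theorems on probability densities in $\mathbb R^k$ [15]. If $P_1(x)P_2(y)\le P_1(x\wedge y)P_2(x\vee y)$, then $P_1\preceq P_2$, meaning that increasing functions have no larger mean under $P_1$ than under $P_2$. If the inequality holds with $P_1=P_2$, increasing functions have nonnegative covariance.

The function $(y-x)_+^\beta$ is log-concave in $y-x$ and so satisfies this inequality. Therefore every ordered gas with density proportional to $\prod_{i<j}(x_j-x_i)_+^\beta\prod_iw(x_i)$ is positively associated. Two such gases satisfy $P_1\preceq P_2$ whenever $w_1(y)w_2(x)\le w_1(x)w_2(y)$ for $x<y$. Association and comparisons with shifted ranks are also used for $\beta$-ensembles in [18].

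Let $\mu$ be a gas of $k$ levels on a bounded interval $J$, and first suppose $|f'|\le\beta/|J|$. Take $x\sim\mu$ and $y\sim\mu^f$, and condition on $x_1$ and $y_k$. The remaining levels have weights $w(t)(t-x_1)_+^\beta$ and $w(t)e^{f(t)}(y_k-t)_+^\beta$, respectively.

The factor multiplying $w$ is nondecreasing in the first weight and nonincreasing in the second. Hence $(y_1,\dots,y_{k-1})\preceq(x_2,\dots,x_k)$. The same argument applies with the two laws exchanged, so their mean counting functions differ by at most one. By iteration, if $|f'|\le K/|J|$,

$$\Big|\mu^f\Big(\sum g(x_i)\Big)-\mu\Big(\sum g(x_i)\Big)\Big|\le\lceil K/\beta\rceil\int_J|g'|. \tag{A3}$$

Put $\varphi(t)=\ln\mu(e^{t\sum f(x_i)})$. Equation (A3), applied to $\mu^{tf}$, gives $\varphi'(t+1)-\varphi'(t)\le K\lceil K/\beta\rceil$. Consequently

$$\mu\big((d\mu^f/d\mu)^2\big)=e^{\varphi(2)-2\varphi(1)}\le e^{K\lceil K/\beta\rceil}. \tag{A4}$$

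## Appendix B. Loop equation and smoothed fluctuations

### 1. Expansion of the loop equation

Let $\psi\in C^3$ have compact support away from zero. Put $\Psi(x,y)=(\psi(x)-\psi(y))/(x-y)$, with $\Psi(x,x)=\psi'(x)$, and define

$$\mathcal A_\psi=\Big(\frac1\beta-\frac12\Big)\sum_j\psi'(x_j)+\frac12\sum_{j,k}\Psi(x_j,x_k)-\sum_j\psi(x_j)V'(x_j). \tag{B1}$$

In a rigid Gibbs state, integration by parts in Eq. (5) gives

$$\beta E[F\mathcal A_\psi]=-E\sum_j\psi(x_j)\partial_jF \tag{B2}$$

for bounded $C^1$ observables $F$ with bounded derivatives.

By a *bump* of width $d$ at distance $r\ge1$, with $d\le Cr$, we mean a function $\theta$ supported within $Cd$ of a point $x_0$, in the region $|x|\asymp r$, and satisfying $|\theta^{(k)}|\le Cd^{-k}$ for $k\le3$. Put $f_\theta(x)=\mathrm{p.v.}\int\theta(y)(y-x)^{-1}dy$. Then

$$f_\theta'(x)=\mathrm{p.v.}\!\int\frac{\theta(y)-\theta(x)}{(y-x)^2}dy,\qquad |f_\theta'(x)|\le\frac{Cd}{(d+|x-x_0|)^2}. \tag{B3}$$

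Suppose that a configuration satisfies $|D(x)-\mathrm{const}|\le A\lambda(x/r)^2$, with $A\ge1$. Integration by parts gives $\int f_\theta\,dD=O(A)$. For $\psi=\theta/\rho$, we claim that

$$\mathcal A_\psi=\int f_\theta\,dD+\Big(\frac1\beta-\frac12\Big)\int\psi'\rho+O\!\left(\frac{A^2}{\rho(r)d}\right). \tag{B4}$$

Substitute $dh=\rho\,dx+dD$ in Eq. (B1). By Eq. (A1),

$$\int\Psi(x,y)\rho(y)\,dy=\psi V'+f_\theta,\qquad \frac12\iint\Psi\rho\rho=\int\psi V'\rho.$$

This produces the two displayed terms of Eq. (B4). The remaining terms are multiples of $\int\psi'dD$ and $\iint\Psi\,dD\,dD$. They obey the stated bound after integration by parts, because Eq. (A2) gives

$$|\psi''|\le\frac C{\rho(r)d^2},\qquad |\partial_x\partial_y\Psi|\le\frac{Cd}{\rho(r)(d+|x-x_0|)^2(d+|y-x_0|)^2}.$$

### 2. Smoothed fluctuations

In a rigid Gibbs state, let $\sigma(z)=\int(z-t)^{-1}dD(t)$ and $y=\mathrm{Im}\,z$. Rigidity gives $|\sigma(z)|\le C\Gamma\lambda(z)^2/y$. We now remove the logarithms:

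$$E|\sigma(z)|\le C/y,\qquad |z|\ge2,\quad y\ge|z|^{1-\varepsilon/2}. \tag{B5}$$

Put $g(x)=y/(z-x)$ and $\mathcal Z=\int g\,dD=y\sigma(z)$. Note that $f_g=-i\pi g$. Let $\chi$ be an even smooth cutoff, equal to one for $2\le|x|\le|z|^2$ and zero outside $1\le|x|\le2|z|^2$. Take $\theta=\chi g$ and $\psi=\theta/\rho$.

Split $\theta$ into bumps of width comparable to $d(x)=\min(|x|,|x-z|)$. The errors in Eq. (B4) sum to at most

$$C\Gamma^2\int_{|x|\ge1}\frac{\lambda(x)^4\,dx}{\rho(x)d(x)^2}\le C\Gamma^2\left(1+\frac{\lambda(z)^4|z|^{1-\varepsilon}}y\right)\le C\Gamma^2.$$

Since $\rho'/\rho$ is odd, the deterministic term satisfies

$$\Big|\int\psi'\rho\Big|=\Big|\int\theta\frac{\rho'}\rho\Big|\le C\int_0^\infty\frac{y\,dx}{|z-x||z+x|}\le C.$$

The function $g-\theta$ consists of a piece on $[-2,2]$ with bounded derivatives, and of dyadic bumps of amplitude $O(y/r)$ at distances $r\ge|z|^2$. Equation (B3) gives $\int f_{g-\theta}\,dD=O(\Gamma)$. Altogether,

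$$\mathcal A_\psi=-i\pi\mathcal Z+O(\Gamma^2).$$

The support of each bump of $\theta$ contains at most $C\Gamma\rho d$ levels. Hence $\sum_j|\psi g'|(x_j)\le C\Gamma\int|gg'|\le C\Gamma$. Equation (B2) with $F=\bar{\mathcal Z}/\sqrt{1+|\mathcal Z|^2}$ now gives $E[|\mathcal Z|^2/\sqrt{1+|\mathcal Z|^2}]\le C$. This proves Eq. (B5).

Finally, with $\hat D=D-\kappa$ as in Section IV, define

$$\Omega(z)=\frac1\pi\int\hat D(t)\Big(\frac1{t-z}-\frac t{t^2+R^2}\Big)dt.$$

Then $\Omega'=-\sigma/\pi$ and $\mathrm{Re}\,\Omega(iR)=0$. For $|z|\ge R/2$ and $|\mathrm{Re}\,z|\le4R$, we have

$$E|\sigma(z)|\le Cy^{-1}(1+|\ln(y/R)|)^2.$$

Indeed, either Eq. (B5) applies, or $\lambda(z)\le C\ln(R/y)$ and the bound from rigidity suffices.

Integrate $\Omega'$ from $iR$, first horizontally and then vertically. This bounds $E|\Omega(z)-\Omega(iR)|$ by $C(1+|\ln(y/R)|)^3$ for $R/2\le|\mathrm{Re}\,z|\le4R$.

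The average of $\hat D$ over $[3R,4R]$ lies in $[0,1)$. Writing this average as $\mathrm{Im}\,R^{-1}\int\Omega\,dz$ along the upper semicircle shows that $E|\Omega(iR)|\le C$. Therefore

$$E|\Omega(z)|\le C(1+|\ln(y/R)|)^3,\qquad R/2\le|\mathrm{Re}\,z|\le4R,\quad y>0. \tag{B6}$$
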